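# Hadronic Widths of Heavy-Light Mesons at Large Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Dirac chiral quark model of heavy-light mesons in the limit of large light-quark spin $j$, for all asymptotically linear potentials with a dominant scalar part. The pion widths become explicit functions of the level spacing $\Omega$ and the parity splitting. For massless pions they fall as $j^{-3/2}$, and the difference between the two doublets is obtained in closed form. For a meson of mass $\mu>0$ they fall exponentially. We determine the exact exponent, which is about $1.13\,\mu/\Omega$ for scalar confinement.

## 1. INTRODUCTION

In the chiral quark model a heavy meson decays when its light quark, bound to a static source, emits a light meson. Di Pierro and Eichten [1,2], following Goity and Roberts [3], computed the masses and widths numerically for one fitted potential, up to the F waves. Recent work adds coupled channels [4] or uses the Bethe–Salpeter equation [5], and still proceeds state by state. Symmetry analyses leave the couplings free [6]. We know of no formula for the widths along a Regge trajectory in these models.

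We derive such formulas for every fixed radial quantum number and a whole class of potentials. The short-distance potential and the light quark mass drop out. Theorem 1 gives the partial and total pion widths, Theorem 2 compares the two doublets, and Theorem 3 gives the exponential law. The results are asymptotic in $j$, and the static limit is taken first.

The large-spin spectrum is known semiclassically [7], and spin-orbit inversion was proposed in [8]. We rederive the levels only because the decays require error control. Pseudoscalar radiation from a particle driven by an external field has been studied in [9], and the worldline correlator of Section 3.3 follows [10]. The new results are the limit of the bound-state widths, summed over all daughters, and the laws that follow from it.

## 2. SPECTRUM

### 2.1 Notation

The light quark has the Hamiltonian
$$H=-i\boldsymbol\alpha\cdot\nabla+\beta M(r)+V(r),$$
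where $M$ includes the quark mass. Write
$$k=j+\tfrac12,\qquad j=\ell+\tfrac s2,\qquad s=\pm1,\qquad \kappa=-sk .$$
Eigenstates are $\psi=r^{-1}(G\,\mathcal Y_{\kappa m},\,iF\,\mathcal Y_{-\kappa m})$, with spherical spinors obeying $\boldsymbol\sigma\cdot\hat{\mathbf r}\,\mathcal Y_{\kappa m}=-\mathcal Y_{-\kappa m}$. On $(G,F)$ the Hamiltonian acts as
$$-i\sigma_2\partial_r+\frac\kappa r\,\sigma_1+M\sigma_3+V .$$
Its positive eigenvalues are $E_{Nks}$, $N=0,1,\dots$ All limits are $k\to\infty$ at fixed $N$ and $s$. The letters $c,C$ denote positive constants independent of $k$.

### 2.2 Choice of the potential

We assume that $M$ and $rV$ are real and $C^2$ on $[0,\infty)$, that $|rV|<\frac12$ at $r=0$, and that as $r\to\infty$
$$M'\to b>0,\qquad V'\to\epsilon b,\qquad rM''\to0,\qquad rV''\to0,\qquad |\epsilon|<1. \tag{1}$$
The potential of [1,2] has $\epsilon=0$.

By Hardy's inequality, $V$ has relative bound below one with respect to $H-V$. Hence $H$ is self-adjoint and $\|\nabla\psi\|+\|r\psi\|\le C(\|H\psi\|+\|\psi\|)$. Comparison with a harmonic oscillator shows that the spectrum is discrete, with $O(E^6)$ states in $[0,E]$.

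Define $\gamma\in(1,2)$ and the related constants by
$$\gamma-\frac2\gamma=\epsilon,\qquad v=\sqrt{1-\gamma^{-2}},\qquad \nu=\frac2\gamma,\qquad \varrho=\sqrt{2+\nu^2},\qquad a=\gamma vb .$$
Scalar confinement has $\gamma=\nu=\sqrt2$.

### 2.3 Levels and wavefunctions

Let $W_k=\sqrt{M^2+k^2/r^2}$ and $U_k=V+W_k$. For large $k$ we have $W_k-|V|\ge c(k/r+r)$. Moreover $k^{-1/2}U_k(\sqrt k\,x)$ converges in $C^2$ on compact sets to the strictly convex function $\epsilon bx+\sqrt{b^2x^2+x^{-2}}$. So $U_k$ has a unique global minimum point $R=R_k$. Put
$$\Omega=\Omega_k=\frac{d}{dk}\min U_k=\frac{k}{R^2W_k(R)},\qquad y=r-R .$$
Evaluating the limit function at its minimum gives
$$\frac{W_k(R)}{M(R)}\to\gamma,\quad \Omega R\to v,\quad \frac k{R^2}\to a,\quad \frac{U_k''(R)}{\Omega}\to a\varrho^2,\quad \frac{dR}{dk}\simeq\frac R{2k}. \tag{2}$$
Thus $\Omega\simeq v\sqrt{a/k}$, which is $\sqrt{b/2k}$ for $\epsilon=0$. We also have $U_k(r)-U_k(R)\ge c\,\Omega\min(y^2,k)$.

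**Proposition 1.** *The levels are*
$$E_{Nks}=U_k(R)+\Omega\left[\varrho\left(N+\tfrac12\right)-\tfrac12s\nu+o(1)\right]. \tag{3}$$
*Up to a sign and an error $o(1)$ in $L^2$,*
$$(G,F)=f_N(y)\left(\cos\tfrac{\vartheta_0}2,\,-s\sin\tfrac{\vartheta_0}2\right),$$
*where $\sin\vartheta_0=v$ and $f_N$ is the $N$-th eigenfunction of $-\partial_y^2/2a+a\varrho^2y^2/2$.*

*Proof.* We use a rotation familiar from the spectral theory of radial Dirac operators (see, e.g., [11]). Set $(G,F)^T=e^{-i\sigma_2\vartheta/2}(u_1,u_2)^T$, with $\cos\vartheta=M/W_k$ and $\sin\vartheta=\kappa/(rW_k)$. The radial equations become exactly
$$u_1'=Du_2,\qquad u_2'=Bu_1, \tag{4}$$
$$D=E+W_k-\tilde V,\qquad B=W_k+\tilde V-E,\qquad \tilde V=V-\frac{sk\,(rM)'}{2r^2W_k^2}.$$
The last term of $\tilde V$ is $O(\Omega)$ uniformly in $r$. For bounded $y$ it equals $-\frac12s\nu\Omega(1+o(1))$.

For large $k$ and $E\ge0$ we have $D\ge c\sqrt k$. The form
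$$Q_E=\int\left(\frac{u_1'^2}{D}+Bu_1^2\right)dr$$
is positive at $E=0$ and strictly decreasing in $E$. Hence $E_{Nks}$ is the energy at which its $N$-th eigenvalue vanishes.

Put $E=U_k(R)+e\Omega$ with $e$ bounded. For bounded $y$, eq. (2) gives $\Omega D\to2a$ and $B/\Omega\to a\varrho^2y^2/2-s\nu/2-e$. For all $y$,
$$B\ge\Omega\left(c\min(y^2,k)-C\right). \tag{5}$$

The usual harmonic approximation [12] now applies. Cut-off oscillator functions bound the min–max values of $Q_E/\Omega$ from above. Normalized functions with bounded $Q_E/\Omega$ are locally bounded in $H^1$ and have small tails by (5), so they are precompact in $L^2$. This gives the matching lower bounds and $u_1\to f_N$. Finally, $\int Du_2^2=O(\Omega)$ gives $u_2\to0$. ∎

For fixed $n$ it follows that
$$E_{Nks}-E_{N',k-n,s'}=\Omega\left[n+\varrho(N-N')-\tfrac12(s-s')\nu+o(1)\right]. \tag{6}$$
So $\Omega$ is the level spacing and $\nu\Omega$ is the splitting between opposite parities at equal $j$. These two quantities fix $\gamma$ and $v$. Since $\nu>1$, spin-orbit multiplets are inverted at large $\ell$ throughout the class (1).

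### 2.4 Localization

**Lemma 2.**

*(a) For fixed $N,s,\lambda$, the norm $\|e^{\lambda|y|}\psi\|$ is bounded. For each $\delta>0$, the norm of $(1+r)\psi$ on $|y|>\delta R$ is $O(e^{-ck})$.*

*(b) Let a normalized eigenfunction of any angular momentum have $B,D\ge c_1\sqrt k$ on $|r-R_k|\le2\delta R_k$. Then its norm on $|r-R_k|\le\delta R_k$ is $O(e^{-ck})$.*

*Proof.* This is an Agmon estimate [12]. By (4), $(u_1u_2)'=Du_2^2+Bu_1^2$. Multiplying by a weight $\chi^2$ and integrating by parts gives
$$\int\chi^2\left(\tfrac12Du_2^2+Bu_1^2\right)\le2\int\frac{\chi'^2u_1^2}{D}. \tag{7}$$

For (a), take $\chi=e^{\lambda|y|}$, first truncated at large $|y|$. Let $Y=C(1+\lambda)$ and suppose $Y\le\sqrt k$. By (5) and $1/D\le C\Omega$, the coefficient $B-2\lambda^2/D$ exceeds $\Omega$ for $|y|>Y$ and exceeds $-C\Omega Y^2$ elsewhere. Therefore $\|\chi u\|\le CYe^{\lambda Y}$. Fixed $\lambda$ gives the first claim. Taking $\lambda=c\sqrt k$, with $c$ so small that also $Y\le\delta R/2$, gives the second.

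For (b), take $\chi=e^{\lambda d}-1$ on the interval and zero outside. Here $d$ is the distance to the ends and $\lambda=c_1\sqrt k/4$. Then (7) gives $\|\chi u\|\le\frac12\|(\chi+1)u\|$, so $\|\chi u\|\le1$. ∎

### 2.5 Comparison with the numerical spectrum

By (6), the ratio $(E_{0k-}-E_{0k+})/(E_{0,k+1,+}-E_{0k+})$ tends to $\nu$. The static energies in Table 3 of [2] give $1.08,\ 1.20,\ 1.25$ for $k=1,2,3$. The predicted limit is $\sqrt2$.

## 3. HADRONIC DECAYS

### 3.1 Decay amplitudes

For a pion of mass $\mu$, the amplitude and width of the model are
$$I_{fi}=\int\psi_f^\dagger\,(\omega_f\gamma_5-\boldsymbol\Sigma\cdot\mathbf p)\,e^{-i\mathbf p\cdot\mathbf x}\,\psi_i\,d^3x,\qquad \Gamma=K\sum_fp_f\,\langle|I_{fi}|^2\rangle . \tag{8}$$
Here $\omega_f=E_i-E_f$, $p_f=\sqrt{\omega_f^2-\mu^2}$, and $K=3g_A^2/4\pi f_\pi^2$ with $f_\pi\simeq130$ MeV. Brackets denote the average over the pion direction. The sum runs over all positive-energy daughters with $\omega_f>\mu$.

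The width is independent of $m$, so we take $m_i=j$. It is also common to both members of a heavy-quark doublet, and spin symmetry fixes its division among the members of each daughter doublet [13].

**Lemma 3.** *Suppose $\mu/\Omega\to\xi<\infty$. Consider an open channel $(N',k-n,s')$ with $m_f=j_f-d$, all these integers being fixed. Then $I_{fi}/\Omega\to0$ unless $N'=N$ and $d=0$. In that case $|I_{fi}|/\Omega\to|A_n^{s's}|$, where*
$$A_n^{ss}=\frac{q\cos\theta}{\gamma}J_n(z),\qquad A_n^{-s,s}=\frac1{\gamma v}\left[\left(2v^2+\frac{sn}\gamma\right)J_n(z)+zJ_n'(z)\right]. \tag{9}$$
*Here $\theta$ is the polar angle of the pion, and*
$$w=n-\tfrac12(s-s')\nu,\qquad q=\sqrt{w^2-\xi^2},\qquad z=vq\sin\theta .$$

*Proof.* For $m=j-d$, the spinor $\mathcal Y_{-k,m}$ equals $Y_{k-1,m-1/2}|+\rangle$ up to $O(k^{-1/2})$. This harmonic concentrates on the equator, with profile the Hermite function $h_d$ of $\sqrt k\,x_3/r$. Using $\mathcal Y_{k,m}=-\boldsymbol\sigma\cdot\hat{\mathbf r}\,\mathcal Y_{-k,m}$ and Proposition 1, we obtain, up to a phase and $o(1)$ in $L^2$,
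$$\psi=\frac{f_N(y)\,h_d}{r}\,e^{im\varphi}e^{-i\Sigma_3\varphi/2}\,\zeta_s,\qquad \zeta_s=\left(\cos\tfrac{\vartheta_0}2\,|s\rangle,\ \sin\tfrac{\vartheta_0}2\,\sigma_2|s\rangle\right).$$
Between the spinors $\zeta_s$, the matrices $\gamma_5,\Sigma_1,\Sigma_2,\Sigma_3$ act as $v\sigma_2,\ \sigma_1/\gamma,\ \sigma_2,\ \sigma_3/\gamma$.

By (6) the vertex divided by $\Omega$ is bounded, so $L^2$ approximations suffice. Since $p=O(1/R)$, the plane wave may be evaluated on the circle of radius $R$. Since $R_k-R_{k-n}\to0$, the radial and polar overlaps give $\delta_{NN'}\delta_{d0}$. What remains is
$$\int_0^{2\pi}\frac{d\varphi}{2\pi}\,e^{in\varphi-iz\cos\varphi}\Big\langle s'\Big|\,wv\sigma_2-q\sin\theta\Big(\frac{\sigma_1\cos\varphi}\gamma-\sigma_2\sin\varphi\Big)-\frac{q\cos\theta}\gamma\sigma_3\Big|s\Big\rangle. \tag{10}$$
The factors $1,\cos\varphi,\sin\varphi$ integrate to $(-i)^n$ times $J_n,\ iJ_n',\ -nJ_n/z$. With $\langle-s|\sigma_2|s\rangle=is$ and $\gamma\nu=2$, this gives (9). ∎

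### 3.2 Decay widths

**Theorem 1.** *For every potential in the class (1), uniformly in $\mu\ge0$,*
$$\Gamma_{Nks}=K\Omega^3\left[\mathcal C_s(\mu/\Omega)+o(1)\right],\qquad \mathcal C_s(\xi)=\sum_{s'=\pm}\ \sum_{n:\,w>\xi}q\,\big\langle(A_n^{s's})^2\big\rangle . \tag{11}$$
*The term $(n,s')$ gives the partial width to the multiplet $(N,k-n,s')$. Decays that change $N$ contribute $o(\Omega^3)$.*

*Proof.* The number of open channels grows with $k$, so we must control their sum. In this proof, label daughters by $n=j-m_f$. Then $k_f\ge k-n$. Fix $\delta>0$ and call a daughter *regular* if
$$\omega_f\le\omega_n\equiv\Omega\left[(1+\delta)\max(n,0)+C_0\right].$$

*Step 1: irregular daughters are negligible.* Choose $\delta_1$ so that $\Omega_{k'}\le(1+\delta)\Omega$ for $k'\ge(1-\delta_1)k$. For large $k_f$, eq. (3) gives $E_f\ge\min U_{k_f}-C\Omega_{k_f}$. Hence $k_f\le k+C$. For large enough $C_0$, every daughter with $n\le\delta_1k$ is regular.

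An irregular daughter therefore has $n>\delta_1k$. Convexity of $W_k$ in $k$ gives $U_{k_f}(R)\ge U_k(R)-n\Omega$, and so
$$E_f\le U_{k_f}(R)-\delta\delta_1k\Omega .$$
For $R/2\le r\le2R$, the derivative $U_{k_f}'$ is bounded and $\tilde V-V=O(1/R)$. Thus the daughter has $B\ge c\sqrt k$ on some interval $|y|\le2\delta_2R$. It also has $D\ge M-V-o(1)\ge c\sqrt k$ there.

By Lemma 2, the daughter is exponentially small where the mother is concentrated, so the amplitude is $O(e^{-ck})$. There are only $O(k^3)$ daughters. The same count allows us to replace $\psi_i$ by its restriction $\psi_{\rm in}$ to $r\le(1+\delta)R$.

*Step 2: regular daughters.* For orthonormal $\psi_f$, a differentiable vector function $g(p)$, and any $p_f\in[0,P]$, we have
$$\sum_f|\langle\psi_f,g(p_f)\rangle|^2\le2\|g(0)\|^2+2P^2\sup_{p\le P}\|g'(p)\|^2 .$$
This follows by writing $g(p_f)=g(0)+\int_0^{p_f}g'$ and using the Cauchy–Schwarz and Bessel inequalities.

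Fix the pion direction and a constant $4\times4$ matrix $X$. Take for $g(p)$ the component of $Xe^{-i\mathbf p\cdot\mathbf x}\psi_{\rm in}$ with $J_z=j-n$. The matrix changes $J_z$ by at most one unit. So $g$ and $g'$ involve only the Bessel functions $J_{n-2},\dots,J_{n+2}$ of $p_\perp x_\perp$, with an extra factor of at most $Cr$ in $g'$.

Shifting the contour in Bessel's integral gives $|J_n(t)|\le e^{-n\eta+|t|\sinh\eta}$ for real $t$ and $\eta>0$. With $p_n=\sqrt{\omega_n^2-\mu^2}$, the regular daughters at fixed $n\ge1$ therefore satisfy
$$\sum_f\big|\langle\psi_f,Xe^{-i\mathbf p_f\cdot\mathbf x}\psi_{\rm in}\rangle\big|^2\le C(1+p_nR)^2\,e^{-2n\eta+2(1+\delta)p_nR\sinh\eta}. \tag{12}$$

*Step 3: the limit.* Since $v<1$, we can choose $\delta$ and $\eta$ with $(1+\delta)^3v\sinh\eta<\eta$. Apply (12) to $X=\gamma_5$ and $X=\boldsymbol\Sigma\cdot\hat{\mathbf p}$. The contribution of each $n\ge1$ to $\Gamma/K\Omega^3$ is then at most $Cn^5e^{-cn}$, uniformly in $k$ and $\mu$.

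For $n\le n_0$ we have $k-n_0\le k_f\le k+C$, and (6) bounds $N'$. These daughters form a finite set of channels, to which Lemma 3 applies. Letting $n_0\to\infty$ proves (11) along every sequence with $\mu/\Omega\to\xi\in[0,\infty]$. The series $\mathcal C_s$ is continuous and vanishes at infinity, so the convergence is uniform. ∎

### 3.3 Massless pions

**Theorem 2.** *For $\mu=0$,*
$$\frac{\Gamma_{Nk-}-\Gamma_{Nk+}}{K\Omega^3}\ \longrightarrow\ \frac{2}{3\gamma}\left(8-17\gamma^2+13\gamma^4-3\gamma^6\right). \tag{13}$$

*Proof.* Use units $\Omega=1$. The orbit is $x(t)=(t,\,v\cos t,\,v\sin t,\,0)$. Eq. (10) is the $n$-th Fourier coefficient of $(p\cdot e)\,e^{-i\mathbf p\cdot\mathbf x(t)}$, where
$$e=(0,\hat{\mathbf z})/\gamma\quad(s'=s),\qquad e=(0,\hat{\mathbf r})/\gamma+is\,(v,\hat{\boldsymbol\varphi})\quad(s'=-s).$$
Write the sum over $n$ as the Fourier transform of the autocorrelation of this function. Then apply two derivatives to the identity $\int_0^\infty\omega\,d\omega\,\langle e^{-ip\cdot x}\rangle=-1/x^2$, valid for $\mathrm{Im}\,t<0$. Each $s'$ contributes
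$$\frac1\pi\int_{\mathrm{Im}\,t=-0}dt\;e^{i(w-n)t}\left[-\frac{\bar e_+\cdot e_-}{Z^2}+\frac{4\,(x\cdot\bar e_+)(x\cdot e_-)}{Z^3}\right].$$
Here $e_\pm=e(\pm t/2)$, $x=x(t/2)-x(-t/2)$, and $Z=x^2=t^2-2v^2(1-\cos t)$.

Insert the vectors $e$, and change $t\to-t$ in the spin-flip term for $s=+$. This gives
$$\mathcal C_\pm(0)=\frac1{\pi\gamma^2}\int_{\mathrm{Im}\,t=-0}\frac{dt}{Z^2}+\frac1\pi\int_{\mathrm{Im}\,t=\pm0}e^{i\nu t}\,T(t)\,dt, \tag{14}$$
$$T=\frac{(1+\gamma^{-2})\cos t-v^2-2i\gamma^{-1}\sin t}{Z^2}+\frac{4v^2\left[t-\sin t+i\gamma^{-1}(1-\cos t)\right]^2}{Z^3}.$$

The only real zero of $Z$ is $t=0$. Therefore $\mathcal C_-(0)-\mathcal C_+(0)=2i\,\mathrm{Res}_{t=0}\,e^{i\nu t}T$. The expansion at the origin is
$$T=\frac{2\gamma^2}{t^4}-\frac{2i\gamma^3}{t^3}-\frac{\gamma^2(11\gamma^2-5)}{6t^2}+\frac{i\gamma^3(3\gamma^2-2)}{3t}+O(1).$$
Setting $\nu=2/\gamma$ gives (13). ∎

The polynomial in (13) has one zero in the allowed range, at $\gamma^2\approx2.485$, that is, $\epsilon\approx0.31$. Below this value the $j=\ell-\frac12$ doublet is the broader one. Above it the pattern is reversed.

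For scalar confinement the difference is $2\sqrt2/3$. To evaluate $\mathcal C_+(0)$, close the contours in (14) upward. The residues at the zero $t\approx2.983\,i$ of $Z$ give $0.135$ and $0.522$ for the two terms. The next zeros, near $\pm8.3+5.3i$, contribute at the level of $10^{-3}$. Hence
$$\Gamma_{j=\ell+1/2}\approx0.66\,K\left(\frac b{2j}\right)^{3/2},\qquad \Gamma_{j=\ell-1/2}\approx1.60\,K\left(\frac b{2j}\right)^{3/2}. \tag{15}$$

### 3.4 Massive mesons

At fixed $\mu>0$, Theorem 1 gives only $\Gamma=o(\Omega^3)$. The true behavior is exponential.

**Theorem 3.** *For fixed $\mu>0$, $N$ and $s$,*
$$\frac\Omega\mu\,\ln\Gamma_{Nks}\ \longrightarrow\ -S,\qquad S=2\max_{\eta>0}\sqrt{\eta^2-v^2\sinh^2\eta}. \tag{16}$$

*Proof.* The maximum is at the point $\eta_*$ where $\eta_*=v^2\sinh\eta_*\cosh\eta_*$.

*Upper bound.* Only $n$ with $\omega_n>\mu$ contribute regular daughters. For large $k$, the exponent in (12) at $\eta=\eta_*$ is at most
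$$C-\frac2\Omega\left[\frac{\omega_n\eta_*}{1+\delta}-(1+\delta)^2vp_n\sinh\eta_*\right].$$
Reserve a factor $e^{-\delta\omega_n/\Omega}$ for the sum over $n$. To the rest apply
$$\alpha_1\omega_n-\alpha_2p_n\ge\mu\sqrt{\alpha_1^2-\alpha_2^2}\qquad(\alpha_1>\alpha_2>0).$$
The remainder $O(e^{-ck})$ is negligible because $1/\Omega=O(\sqrt k)$. Letting $\delta\to0$ gives the upper bound.

*Lower bound.* Fix $\omega>\mu$ and put $n=\lfloor\omega/\Omega\rfloor$. Keep the single daughter $(N,k-n,s)$ with $m_f=j_f$. By (3), its energy release tends to $\omega$.

The commutator of $H$ with $\gamma_5e^{-i\mathbf p\cdot\mathbf x}$ gives the Ward identity
$$I_{fi}=-2\,\langle\psi_f,\,M\beta\gamma_5\,e^{-i\mathbf p\cdot\mathbf x}\psi_i\rangle .$$
For these two states the angular part of the integrand is $Y^*_{k-n-1,k-n-1}Y_{k-1,k-1}\,x_3/r$. Its overlap with $Y_{n+1,n}$ is the integral of a function of one sign, and has modulus at least $ck^{-3/2}$. Keeping only this partial wave,
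$$\langle|I_{fi}|^2\rangle\ge ck^{-3}\mathcal R^2,\qquad \mathcal R=\int M\,(G_fF_i+F_fG_i)\,j_{n+1}(pr)\,dr .$$

We use Debye's expansion [14]. For arguments that are a fixed fraction of the order, it gives
$$\ln j_{n+1}(pR)=-\Omega^{-1}\left[\omega\eta-vp\sinh\eta+o(1)\right],\qquad \cosh\eta=\frac\omega{vp}. \tag{17}$$
It also gives $j_{n+1}(pr)/j_{n+1}(pR)\to e^{\lambda y}$, with $\lambda^2=\omega^2/v^2-p^2$.

For small $\delta$, this ratio is at most $e^{C|y|}$ on $|y|\le\delta R$. Lemma 2(a) then justifies passing to the limit there, and makes the rest of the integral $O(e^{-ck})$. By (2), $R_k-R_{k-n}\to y_0=\omega/2va$. Proposition 1 yields
$$\frac{|\mathcal R|}{M(R)\,j_{n+1}(pR)}\ \longrightarrow\ v\left|\int f_N(y)\,f_N(y+y_0)\,e^{\lambda y}\,dy\right| .$$

This oscillator integral is a positive multiple of the Laguerre polynomial
$$L_N\!\left(\frac{a\varrho y_0^2}2-\frac{\lambda^2}{2a\varrho}\right)=L_N\!\left(\frac{\omega^2-2v^2\mu^2}{4v^2a\varrho}\right).$$
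It vanishes for at most $N$ values of $\omega$. Avoiding these, let $\omega$ approach the value for which $\eta=\eta_*$ in (17). The bracket in (17) then tends to $\mu S/2$, which proves the lower bound. ∎

For scalar confinement, $\eta_*\approx1.089$ and $S\approx1.13$. With the slope $b=0.257\ \mathrm{GeV}^2$ of [1] and the physical pion mass, $\ln\Gamma\approx-0.43\sqrt j$.

The upper bound used only (12) and Step 1. It therefore holds for any spin matrix with polynomially bounded coefficients, including the vector meson vertex of [1].

Kaon emission lowers $M$ by a constant $\Delta$ with $|\Delta|<\mu$. This shifts $\omega_n$ by $\Delta/\gamma+o(1)$. The same upper bound holds with $\mu S$ replaced by
$$2\max_\eta\left[\mu\sqrt{\eta^2-v^2\sinh^2\eta}-\eta\Delta/\gamma\right]>0 .$$

## 4. CONCLUSIONS

At large spin, the pion widths of the model need no wavefunctions and no fitted potential. Given $K$ and the pion mass, the level spacing and the parity splitting determine them through (9) and (11). Eqs. (13), (15) and (16) give the resulting laws.

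The widths tend to zero although the parity splitting stays larger than the level spacing. This differs from the decoupling mechanism of [15], which relies on chiral restoration.

String breaking is expected to give widths that grow as $\sqrt j$ [16]. Theorem 3 and its extensions show that emission of an elementary meson cannot reproduce this growth, for any potential in the class (1).

These results do not improve the numerical predictions for the observed low-spin states, and they omit $1/m_h$ corrections. Harmonics up to $n$ of order ten or twenty contribute to (15), so $j$ must be larger than this before the total widths approach their limits. For example, the P-wave widths of [1] have the ordering of (15), but their ratio is about 10 rather than 2.4.
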